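\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\lsp}{\operatorname{span}}
\newcommand{\clsp}{\overline{\lsp}}
\newcommand{\MCE}{\operatorname{MCE}}
\newcommand{\Per}{\operatorname{Per}}

\title{\sc A Direct Proof of a Simplicity Theorem\\
for Twisted Higher-Rank Graph $C^*$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\sc Abstract.} Sims, Whitehead and Whittaker proved that if a $2$-cocycle on $\ZZ^k$ is
nondegenerate on the periodicity group of a row-finite $k$-graph with no sources, then the
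associated twisted $C^*$-algebra is simple exactly when the graph is cofinal. We give a
short proof from the Cuntz-Krieger relations. We show that a state concentrated at a
suitable infinite path cannot vanish on an ideal without vanishing on all of its
translates under the gauge action. The argument uses no groupoids, and no structure theory
for periodic $k$-graphs or for noncommutative tori.

\medskip\noindent 2020 Mathematics Subject Classification: 46L05

\noindent Keywords and Phrases: higher-rank graph; twisted $C^*$-algebra; simplicity
\end{quote}

\section{Introduction}

The $C^*$-algebra of a row-finite $k$-graph $\Lambda$ with no sources was defined by
Kumjian and Pask in \cite{KP}, and Robertson and Sims \cite{RS} proved that it is simple
precisely when $\Lambda$ is cofinal and aperiodic. Kumjian, Pask and Sims
\cite{KPS12, KPS15} later twisted the defining relations by a $2$-cocycle. The irrational
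rotation algebras arise in this way from the periodic $2$-graph $\NN^2$, so a twist can
compensate for a failure of aperiodicity.

In \cite{SWW}, Sims, Whitehead and Whittaker extended the basic theory of these twisted
algebras to finitely aligned $k$-graphs, largely by adapting existing arguments. The result
that they single out as new, and that we reprove here, is their simplicity theorem
\cite[Theorem~7.1]{SWW}. It says that if $\Lambda$ is row-finite with no sources, and the
commutator bicharacter $cc^*$ of a cocycle $c$ on $\ZZ^k$ is nondegenerate on the
periodicity group $\Per(\Lambda)$, then $C^*(\Lambda, c\circ d)$ is simple if and only if
$\Lambda$ is cofinal. Their proof passes to a corner using the structure theory of
\cite{CKSS}, constructs noncommutative tori inside that corner, applies Slawny's simplicity
theorem \cite{Slawny} to them, and establishes a norm estimate to obtain an expectation
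onto the algebra that they generate. Simplicity was subsequently characterised for
arbitrary twists by Kumjian, Pask and Sims \cite{KPS16}, using a Fell bundle over a quotient
of the path groupoid, and for Deaconu-Renault groupoids by Armstrong, Brownlowe and Sims
\cite{ABS}, using Armstrong's uniqueness theorem \cite{Armstrong}. These routes require a
twisted groupoid model and an analysis of the $C^*$-algebra of the interior of its isotropy.

Our proof takes place at a single infinite path $x$, chosen so that its group of periods is
exactly $\Per(\Lambda)$. Every proper ideal $I$ is annihilated by a state $\phi$
concentrated at $x$. Moving the GNS vector of $\phi$ around a period $p$ of $x$ has the
same effect as composing $\phi$ with any gauge automorphism $\gamma_z$ for which $z$ agrees
with $cc^*(\cdot,p)$ on $\Per(\Lambda)$. Nondegeneracy says that these $z$ are dense in
$\TT^k$. So $\phi$ annihilates the gauge-invariant ideal generated by $I$, and cofinality
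forces that ideal to be zero. Beyond elementary facts about $C^*$-algebras and infinite
paths, we use only Baire's theorem and the fact that characters separate the points of a
compact or discrete abelian group. No result of \cite{SWW} is used.

Several of the ingredients have precedents. For $\Lambda = \NN^k$ the argument reduces to
the classical one for noncommutative tori \cite{Slawny}, in which a dense subgroup of the
dual group acts by inner automorphisms. States concentrated at well-chosen infinite paths
were used by Brown, Nagy and Reznikoff \cite{BNR} to prove their uniqueness theorem.
Simplicity criteria involving one unit of an untwisted groupoid appear in
\cite{CrytserNagy, ChristensenNeshveyev} (see also \cite{Boldrini}); there, simplicity of a
group $C^*$-algebra at that unit is a hypothesis. Lemma~\ref{lem:path} is a version of
results in \cite[Section~2]{KPS16} and \cite[Section~3]{ABS}, and
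Section~\ref{sec:ideals} follows standard lines going back to \cite{KP}. Our contribution
is to compare vector states directly (Lemma~\ref{lem:key}). This treats periodic and
aperiodic directions in one calculation, and removes the need to construct or analyse an
intermediate subalgebra.

Section~\ref{sec:background} fixes our conventions. In Section~\ref{sec:ideals} we show
that cofinality is necessary for simplicity and that it excludes nontrivial gauge-invariant
ideals. We prove the theorem in Section~\ref{sec:simplicity}.

\section{Background}\label{sec:background}

Ideals are closed and two-sided, and inner products are linear in the first variable. We
give $\NN^k$ its coordinatewise order, and identify $z \in \TT^k$ with the character
$q \mapsto z^q = \prod_i z_i^{q_i}$ of $\ZZ^k$.

By a \emph{$k$-graph} we mean a nonempty countable category $\Lambda$ with a functor
$d : \Lambda \to \NN^k$ such that each $\lambda$ of degree $m+n$ factors uniquely as
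$\mu\nu$ with $d(\mu) = m$ and $d(\nu) = n$. Put $\Lambda^n := d^{-1}(n)$. The range and
source maps $r,s$ take values in the set $\Lambda^0$ of vertices, and for vertices $v,w$
the set $v\Lambda w$ consists of the paths with range $v$ and source $w$; the notations
$v\Lambda$ and $v\Lambda^n$ are analogous. All of our $k$-graphs are \emph{row-finite with
no sources}: each $v\Lambda^n$ is finite and nonempty.

We take the following facts about infinite paths from \cite[Section~2]{KP}. An
\emph{infinite path} $x \in \Lambda^\infty$ consists of paths $x(m,n) \in \Lambda^{n-m}$,
for $m \le n$ in $\NN^k$, with $x(l,m)x(m,n) = x(l,n)$. It is determined by its initial
segments $x(0,n)$. We put $x(n) := x(n,n)$ and $r(x) := x(0)$. The \emph{shifts}
$(\sigma^l x)(m,n) := x(l+m,l+n)$ form an action of $\NN^k$. If $s(\lambda) = r(x)$, there
is a unique infinite path $\lambda x$ with initial segment $\lambda$ such that
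$\sigma^{d(\lambda)}(\lambda x) = x$. The sets
$Z(\lambda) := \{x : x(0,d(\lambda)) = \lambda\}$ are nonempty, and form a basis of compact
open sets for a locally compact Hausdorff topology in which the shifts are continuous.

Write $\mu \sim \nu$ if $s(\mu) = s(\nu)$ and $\mu y = \nu y$ for every
$y \in Z(s(\mu))$. The \emph{periodicity group} $\Per(\Lambda) \le \ZZ^k$ is generated by
the differences $d(\mu) - d(\nu)$ with $\mu \sim \nu$.

A finite set $E \subseteq v\Lambda$ is \emph{exhaustive} if each path in $v\Lambda$ has a
common extension with some member of $E$. If so, and if $n \ge d(\alpha)$ for all
$\alpha \in E$, then unique factorisation shows that
\begin{equation}\label{eq:exhaustive}
\text{every $\lambda \in v\Lambda^n$ has an initial segment in $E$.}
\end{equation}
It follows that $E$ is exhaustive if and only if $Z(v) = \bigcup_{\alpha \in E} Z(\alpha)$.
As in \cite{LS, SWW}, we call $\Lambda$ \emph{cofinal} if for each pair of vertices $v,w$
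some finite exhaustive $E \subseteq v\Lambda$ satisfies $w\Lambda s(\alpha) \ne \emptyset$
for all $\alpha \in E$. Since each $Z(v)$ is compact, this is equivalent to the condition
used in \cite{KP}:
\begin{equation}\label{eq:cofinal}
\text{for all $w \in \Lambda^0$ and $x \in \Lambda^\infty$ there exists $n \in \NN^k$ with
$w\Lambda x(n) \ne \emptyset$.}
\end{equation}

The group $Z^2(\ZZ^k,\TT)$ consists of the maps $c : \ZZ^k \times \ZZ^k \to \TT$ with
$c(l,m)c(l+m,n) = c(m,n)c(l,m+n)$ and $c(0,n) = c(n,0) = 1$. Given such a $c$, we always
write $\omega$ for $cc^*$, so that
\[
\omega(m,n) = c(m,n)\overline{c(n,m)}.
\]
The unitaries $U_m$ on $\ell^2(\ZZ^k)$ defined on the standard basis by
$U_m h_n = c(m,n)h_{m+n}$ satisfy $U_mU_n = c(m,n)U_{m+n}$. Hence
$\Ad U_m(U_n) = \omega(m,n)U_n$, and $m \mapsto \Ad U_m$ is a homomorphism. So $\omega$ is
multiplicative in its first variable, and also in its second because
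$\omega(n,m) = \overline{\omega(m,n)}$. We say that $\omega$ is \emph{nondegenerate on} a
subgroup $G \le \ZZ^k$ if the only $q \in G$ with $\omega(q,p) = 1$ for all $p \in G$ is
$q = 0$.

The algebra $C^*(\Lambda, c\circ d)$ is generated by a family
$\{s_\lambda : \lambda \in \Lambda\}$ that is universal for the following relations
\cite{KPS15}:
\begin{itemize}
\item[(CK1)] the $s_v$, for $v \in \Lambda^0$, are pairwise orthogonal projections;
\item[(CK2)] $s_\mu s_\nu = c(d(\mu),d(\nu))s_{\mu\nu}$ for composable $\mu,\nu$;
\item[(CK3)] $s_\lambda^* s_\lambda = s_{s(\lambda)}$ for $\lambda \in \Lambda$; and
\item[(CK4)] $s_v = \sum_{\lambda \in v\Lambda^n} s_\lambda s_\lambda^*$ for
    $v \in \Lambda^0$ and $n \in \NN^k$.
\end{itemize}
Put $p_\lambda := s_\lambda s_\lambda^*$. Projections whose sum is a projection are
orthogonal, so (CK1), (CK3) and (CK4) give
\begin{equation}\label{eq:orthogonal}
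s_\mu^* s_\nu = \delta_{\mu,\nu}\, s_{s(\mu)} \quad\text{whenever $d(\mu) = d(\nu)$.}
\end{equation}
For arbitrary $\mu,\nu$, applying (CK4) with $n = d(\mu) \vee d(\nu)$ to the middle factor
of $s_\mu^* s_{r(\mu)} s_\nu$, and then using (CK2) and~\eqref{eq:orthogonal}, expresses
$s_\mu^* s_\nu$ as a linear combination of elements $s_\alpha s_\beta^*$. Thus
$C^*(\Lambda, c\circ d) = \clsp\{s_\mu s_\nu^* : s(\mu) = s(\nu)\}$. The universal property
yields the strongly continuous \emph{gauge action} $\gamma$ of $\TT^k$, with
$\gamma_z(s_\lambda) = z^{d(\lambda)}s_\lambda$.

\begin{rmk}
This is the same algebra as in \cite{SWW}. There, (CK4) is replaced by the relations
$p_\mu p_\nu = \sum_{\lambda \in \MCE(\mu,\nu)} p_\lambda$, where $\MCE(\mu,\nu)$ is the
set of common extensions of degree $d(\mu) \vee d(\nu)$, and
$\prod_{\alpha \in E}(s_v - p_\alpha) = 0$ for finite exhaustive
$E \subseteq v\Lambda \setminus \{v\}$. The first of these makes the $p_\lambda$ with
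$\lambda \in v\Lambda^n$ orthogonal, and then the second, with $E = v\Lambda^n$, is (CK4).
Conversely, (CK2) and (CK4) give
$p_\mu = \sum_{\lambda \in \mu\Lambda \cap \Lambda^n} p_\lambda$ for $n \ge d(\mu)$. The
first relation then follows from~\eqref{eq:orthogonal}, and the second
from~\eqref{eq:exhaustive}.
\end{rmk}

\section{Cofinality and gauge-invariant ideals}\label{sec:ideals}

The two lemmas in this section are well known. We include their proofs to keep the paper
self-contained.

\begin{lem}\label{lem:necessary}
Consider a row-finite $k$-graph $\Lambda$ with no sources and $c \in Z^2(\ZZ^k,\TT)$. If
$C^*(\Lambda, c\circ d)$ is simple, then $\Lambda$ is cofinal.
\end{lem}
\begin{proof}
Take a set $X \subseteq \Lambda^\infty$ with $y \in X \iff \sigma^m y \in X$ for all $m$.
Define $S_\lambda$ on $\ell^2(X)$ by $S_\lambda h_y = h_{\lambda y}$ if
$r(y) = s(\lambda)$, and $S_\lambda h_y = 0$ otherwise. Then $S_\lambda S_\lambda^*$ is the
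projection onto $\ell^2(X \cap Z(\lambda))$, and the operators
$S_\lambda \otimes U_{d(\lambda)}$ satisfy (CK1)--(CK4). The resulting representation
$\pi_X$ kills $s_v$ exactly when $X \cap Z(v) = \emptyset$. The case $X = \Lambda^\infty$
shows that every $s_v$ is nonzero.

If \eqref{eq:cofinal} fails, then for some vertex $w$ the set
$X := \{y : w\Lambda y(n) = \emptyset \text{ for all } n\}$ is nonempty. It has the required
invariance, because $w\Lambda y(n) \ne \emptyset$ implies $w\Lambda y(n+m) \ne \emptyset$.
Since $X \cap Z(w) = \emptyset$, the nonzero representation $\pi_X$ kills the nonzero
element $s_w$.
\end{proof}

\begin{lem}\label{lem:gauge}
Consider a cofinal row-finite $k$-graph $\Lambda$ with no sources and
$c \in Z^2(\ZZ^k,\TT)$, and let $I$ be a proper ideal of $C^*(\Lambda, c\circ d)$. Then
\begin{enumerate}
\item[(1)] $s_w \notin I$ for every $w \in \Lambda^0$; and
\item[(2)] if $I$ is gauge-invariant, then $I = \{0\}$.
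\end{enumerate}
\end{lem}
\begin{proof}
(1). Suppose that $s_w \in I$, and fix $v \in \Lambda^0$. By cofinality
and~\eqref{eq:exhaustive}, there exists $n$ such that for each $\lambda \in v\Lambda^n$ we
can find $\beta \in w\Lambda s(\lambda)$. Then
$s_\lambda = s_\lambda s_\beta^* s_w s_\beta \in I$, and (CK4) gives $s_v \in I$. As $v$ was
arbitrary, $I$ contains all the generators, which is a contradiction.

(2). For $n \in \NN^k$ and finite $F \subseteq \Lambda^n$, equation~\eqref{eq:orthogonal}
shows that the $s_\mu s_\nu^*$ with $\mu,\nu \in F$ and $s(\mu) = s(\nu)$ are matrix units
for a finite-dimensional $C^*$-algebra $M_F$. None of them is in $I$, by~(1) and the
identity $s_\mu^*(s_\mu s_\nu^*)s_\nu = s_{s(\mu)}$. So the quotient map by $I$ is
injective, and hence isometric, on $M_F$. When $d(\mu) = d(\nu) \le n$ and
$s(\mu) = s(\nu)$, relations (CK2) and (CK4) give
$s_\mu s_\nu^* = \sum_{\tau \in s(\mu)\Lambda^{n - d(\mu)}} s_{\mu\tau}s_{\nu\tau}^*$. So
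the union of the $M_F$ is dense in $B := \clsp\{s_\mu s_\nu^* : d(\mu) = d(\nu)\}$, and
therefore $I \cap B = \{0\}$. The map $\Phi(a) := \int_{\TT^k}\gamma_z(a)\,dz$ takes values
in $B$, is faithful on positive elements, and preserves $I$. Thus $a \in I$ implies
$\Phi(a^*a) \in I \cap B = \{0\}$, and so $a = 0$.
\end{proof}

\section{Simplicity}\label{sec:simplicity}

Our goal in this section is the following result, which is \cite[Theorem~7.1]{SWW}.

\begin{thm}\label{thm:simple}
Consider a row-finite $k$-graph $\Lambda$ with no sources, and a cocycle
$c \in Z^2(\ZZ^k,\TT)$ for which $\omega = cc^*$ is nondegenerate on $\Per(\Lambda)$. Then
cofinality of $\Lambda$ is necessary and sufficient for simplicity of
$C^*(\Lambda, c\circ d)$.
\end{thm}

We first find the path at which to work. The \emph{group of periods} of
$x \in \Lambda^\infty$ is
\[
G_x := \{m - n : m,n \in \NN^k \text{ and } \sigma^m x = \sigma^n x\}.
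\]
Because the shifts commute, $G_x$ is a subgroup of $\ZZ^k$, and $G_{\sigma^l x} = G_x$ for
all $l \in \NN^k$.

\begin{lem}\label{lem:path}
If $\Lambda$ is a cofinal row-finite $k$-graph with no sources, then $G_x = \Per(\Lambda)$
for some $x \in \Lambda^\infty$.
\end{lem}
\begin{proof}
Take $m,n \in \NN^k$ with $m - n \notin \Per(\Lambda)$. We claim that the open set
$\{x : \sigma^m x \ne \sigma^n x\}$ is dense. It is enough to show that it meets
$Z(\lambda)$ whenever $d(\lambda) \ge m \vee n$. Factor $\lambda = \alpha\mu = \beta\nu$
with $d(\alpha) = m$ and $d(\beta) = n$. Then $d(\nu) - d(\mu) = m - n$, so
$\mu \not\sim \nu$, and some $y \in Z(s(\lambda))$ satisfies
$\sigma^m(\lambda y) = \mu y \ne \nu y = \sigma^n(\lambda y)$. This proves the claim. By
Baire's theorem some $x$ lies in all of these sets, and then $G_x \subseteq \Per(\Lambda)$.

For the reverse inclusion, suppose that $\mu \sim \nu$. By~\eqref{eq:cofinal} there are
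$n \in \NN^k$ and $\tau \in s(\mu)\Lambda x(n)$. The path
$y := \mu\tau\sigma^n(x) = \nu\tau\sigma^n(x)$ satisfies
$\sigma^{d(\mu)}y = \sigma^{d(\nu)}y$, and has a shift in common with $x$. Hence
$d(\mu) - d(\nu) \in G_y = G_x$.
\end{proof}

Given a representation $\pi$ of $C^*(\Lambda, c\circ d)$ on a Hilbert space $\Hh$, put
$t_\lambda := \pi(s_\lambda)$. For $y \in \Lambda^\infty$, the closed subspaces
$t_{y(0,n)}\Hh$ decrease as $n$ increases, and we call
\[
\Hh_y := \bigcap_{n \in \NN^k} t_{y(0,n)}\Hh
\]
the \emph{fibre} at $y$. By~\eqref{eq:orthogonal}, fibres at distinct paths are orthogonal,
and $t_\mu^*\Hh_y = \{0\}$ unless $y \in Z(\mu)$. In particular, for $n \in \NN^k$ we can
define a map $V_n$ on the union of the fibres by
\[
V_n\zeta := t_{y(0,n)}^*\zeta \quad\text{for $\zeta \in \Hh_y$.}
\]

\begin{lem}\label{lem:shifts}
With the notation above, $V_n$ restricts to a unitary from $\Hh_y$ onto $\Hh_{\sigma^n y}$,
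and $V_mV_n = \omega(m,n)V_nV_m$ for all $m,n \in \NN^k$.
\end{lem}
\begin{proof}
The operator $t_{y(0,n)}$ is isometric on $t_{y(n)}\Hh$, and by (CK2) it carries the
subspace $t_{y(n,n+m)}\Hh$ onto $t_{y(0,n+m)}\Hh$. Intersecting over $m$, we see that it
restricts to a unitary from $\Hh_{\sigma^n y}$ onto $\Hh_y$, whose inverse is $V_n$. For
$\zeta \in \Hh_y$, relation (CK2) gives
\[
V_mV_n\zeta = (t_{y(0,n)}t_{y(n,n+m)})^*\zeta = \overline{c(n,m)}\,V_{m+n}\zeta.
\]
Exchanging $m$ and $n$ and comparing the results proves the second assertion.
\end{proof}

The next lemma is the central step. It shows that, for a vector in a fibre, certain gauge
automorphisms amount to a change of vector.

\begin{lem}\label{lem:key}
Consider a row-finite $k$-graph $\Lambda$ with no sources, $c \in Z^2(\ZZ^k,\TT)$, and a
representation $\pi$ of $C^*(\Lambda, c\circ d)$ on $\Hh$. Fix $x \in \Lambda^\infty$ and
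$\xi \in \Hh_x$. If $z \in \TT^k$ and $p \in G_x$ satisfy $z^q = \omega(q,p)$ for all
$q \in G_x$, then there exists $\eta \in \Hh_x$ such that
\begin{equation}\label{eq:key}
\langle \pi(\gamma_z(a))\xi, \xi\rangle = \langle \pi(a)\eta, \eta\rangle
\quad\text{for all $a \in C^*(\Lambda, c\circ d)$.}
\end{equation}
\end{lem}
\begin{proof}
Write $p = m - n$ with $\sigma^m x = \sigma^n x$. By Lemma~\ref{lem:shifts}, there exists
$\eta \in \Hh_x$ with $V_m\eta = V_n\xi$. It suffices to prove~\eqref{eq:key} for
$a = s_\mu s_\nu^*$. Put $i := d(\mu)$ and $j := d(\nu)$, so that
$\gamma_z(a) = z^{i-j}a$. For $\zeta \in \Hh_x$ we have
$\langle \pi(a)\zeta,\zeta\rangle = \langle t_\nu^*\zeta, t_\mu^*\zeta\rangle$. So both
sides of~\eqref{eq:key} vanish unless $x \in Z(\mu) \cap Z(\nu)$, in which case
\[
\langle \pi(a)\zeta,\zeta\rangle = \langle V_j\zeta, V_i\zeta\rangle .
\]
Since distinct fibres are orthogonal, we may also assume that $\sigma^i x = \sigma^j x$.
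Then $i - j \in G_x$, and $V_i\zeta$ and $V_j\zeta$ lie in the same fibre. For
$l \in \NN^k$, Lemma~\ref{lem:shifts} therefore gives
\[
\langle V_jV_l\zeta, V_iV_l\zeta\rangle
  = \omega(j,l)\overline{\omega(i,l)}\,\langle V_lV_j\zeta, V_lV_i\zeta\rangle
  = \omega(j-i,l)\,\langle \pi(a)\zeta,\zeta\rangle.
\]
The left-hand side is the same for $(l,\zeta) = (m,\eta)$ as for $(l,\zeta) = (n,\xi)$.
Hence
\[
\langle \pi(a)\eta,\eta\rangle
  = \omega(i-j, m-n)\,\langle \pi(a)\xi,\xi\rangle
  = z^{i-j}\langle \pi(a)\xi,\xi\rangle. \qedhere
\]
\end{proof}

\begin{prop}\label{prp:one path}
Consider a cofinal row-finite $k$-graph $\Lambda$ with no sources and
$c \in Z^2(\ZZ^k,\TT)$. If $\omega$ is nondegenerate on $G_x$ for some
$x \in \Lambda^\infty$, then $C^*(\Lambda, c\circ d)$ is simple.
\end{prop}
\begin{proof}
The points $z$ to which Lemma~\ref{lem:key} applies form a subgroup
\[
D := \{z \in \TT^k : \text{there exists $p \in G_x$ with $z^q = \omega(q,p)$ for all
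$q \in G_x$}\}.
\]
Suppose that $q \in \ZZ^k$ satisfies $z^q = 1$ for all $z \in D$. Taking $p = 0$, we see
that $D$ contains every character of $\ZZ^k$ that is trivial on $G_x$, and so $q \in G_x$.
It also contains $\omega(\cdot,p)$ for each $p \in G_x$, so nondegeneracy gives $q = 0$.
Thus $\TT^k/\overline{D}$ has no nontrivial characters, and $D$ is dense in $\TT^k$.

Now let $I$ be a proper ideal. By Lemma~\ref{lem:gauge}(1) and (CK3), none of the
decreasing projections $p_{x(0,n)}$ belongs to $I$. So for each $n \in \NN^k$ there is a
state $\phi_n$ that vanishes on $I$ and has $\phi_n(p_{x(0,n)}) = 1$, and hence
$\phi_n(p_{x(0,m)}) = 1$ for all $m \le n$. A weak$^*$ cluster point $\phi$ of the net
$(\phi_n)$ is then a state that vanishes on $I$ and takes the value $1$ at every
$p_{x(0,m)}$. Its GNS representation $\pi$ kills $I$, and its cyclic vector $\xi$ is fixed
by every $\pi(p_{x(0,m)})$; that is, $\xi \in \Hh_x$.

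For $a \in I$ and $z \in D$, Lemma~\ref{lem:key} gives
$\phi(\gamma_z(a)) = \langle \pi(a)\eta,\eta\rangle = 0$. By continuity,
$\phi(\gamma_z(a)) = 0$ for every $z \in \TT^k$. So $\phi$ vanishes on the gauge-invariant
ideal $J := \clsp\bigcup_{z \in \TT^k}\gamma_z(I)$, which is therefore proper.
Lemma~\ref{lem:gauge}(2) gives $J = \{0\}$, and hence $I = \{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Necessity is Lemma~\ref{lem:necessary}. If $\Lambda$ is cofinal, then Lemma~\ref{lem:path}
provides a path $x$ with $G_x = \Per(\Lambda)$, and Proposition~\ref{prp:one path} applies.
\end{proof}

\begin{rmk}
Proposition~\ref{prp:one path} covers examples that Theorem~\ref{thm:simple} does not. Let
$W$ be the free monoid on two letters, and make $\Lambda := W \times \NN$ a $2$-graph with
$d(w,n) = (|w|,n)$. It has one vertex, so it is cofinal. Its infinite paths are the
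infinite words, and $\Per(\Lambda) = \{0\} \times \ZZ$. Take
$c(m,n) = e^{2\pi i\theta m_2n_1}$ with $\theta$ irrational. Then $\omega$ is trivial on
$\Per(\Lambda)$. But a constant word $x$ has $G_x = \ZZ^2$, on which $\omega$ is
nondegenerate, so $C^*(\Lambda, c\circ d)$ is simple. Examples of this kind are treated by
groupoid methods in \cite[Section~5]{KPS16}.
\end{rmk}

\end{document}
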